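\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\nn}{\mathbf n}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title[Increasing subsequences and fractional logarithm]{Correlations of the longest increasing subsequence of a growing i.i.d.\ sample and a law of fractional logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_N$ be the length of the longest increasing subsequence among the first $N$ terms of an i.i.d.\ sequence of uniform points in the unit square. We prove that, almost surely,
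\[
\limsup_{N\to\infty}\frac{L_N-2\sqrt N}{N^{1/6}(\log N)^{2/3}}=\frac14,
\qquad
\liminf_{N\to\infty}\frac{L_N-2\sqrt N}{N^{1/6}(\log N)^{1/3}}=-2^{1/3}.
\]
Earlier laws of this type concern models that grow at their boundary. Here the new points fall everywhere, and no formula for the joint distribution is known. We show that the sequence loses its memory after $N^{5/6+o(1)}$ steps.
\end{abstract}
\maketitle

\section{Introduction}

For a random walk $S_n$ with centered steps of unit variance, the central limit theorem describes $S_n/\sqrt n$ at one large time. The theorem of Hartman and Wintner \cite{HW} describes its upper envelope over all times, which is $\sqrt{2\log\log n}$. Kalai \cite{Ka} asked what replaces this law in the two classical appearances of the Tracy--Widom distribution: largest eigenvalues and longest increasing subsequences. Paquette and Zeitouni \cite{PZ} discovered that, for the minors of a GUE matrix, the answer is a fractional power of the logarithm.

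This paper answers the question for Ulam's problem in the form given to it by Hammersley \cite{Ha}. Let $U_1,U_2,\dots$ be independent and uniform in $[0,1]^2$. Let $L_N$ be the largest size of a subset of $\{U_1,\dots,U_N\}$ that is totally ordered in the coordinatewise order, and put
\[
\chi_N=(L_N-2\sqrt N)/N^{1/6}.
\]
By the theorem of Baik, Deift and Johansson \cite{BDJ}, $\chi_N$ converges in law to the GUE Tracy--Widom distribution. Our main result identifies both envelopes of this sequence.

\begin{theorem}\label{thm:main}
Almost surely,
\[
\limsup_{N\to\infty}\frac{\chi_N}{(\log N)^{2/3}}=\frac14,\qquad
\liminf_{N\to\infty}\frac{\chi_N}{(\log N)^{1/3}}=-2^{1/3}.
\]
Moreover $\max_{N\le M}\chi_N/(\log M)^{2/3}$ and $\min_{N\le M}\chi_N/(\log M)^{1/3}$ converge almost surely to these two constants as $M\to\infty$.
\end{theorem}

The constants reflect the following transition.

\begin{theorem}\label{thm:corr}
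Let $N\to\infty$. The correlation of $L_N$ and $L_{N+M}$ tends to $1$ if $0\le M\le N^{5/6-\delta}$ for a fixed $\delta>0$. It tends to $0$ if $M/N^{5/6}\to\infty$.
\end{theorem}

In \cite{PZ} the upper limit for the GUE was computed and the lower limit was conjectured. Baslingker, Basu, Bhattacharjee and Krishnapur \cite{BBBK} proved the conjecture. The law has since been extended to Wigner minors \cite{BCEHK}, to $\beta$-corners \cite{BX} and to nested sample covariance matrices \cite{Ya}. The closest result to ours is also in \cite{BBBK}. It concerns the Plancherel growth process, in which each new point is placed to the right of all the earlier ones, and it has the same constants as Theorem~\ref{thm:main}.

In all these models the new randomness is attached at the boundary. For the Plancherel process, growth moves the endpoint of a path in a fixed environment, and memory is lost because the optimal paths move apart. The sequence $(L_N)$ has the same marginals but a different joint law. Its optimal paths stay along the same diagonal while the environment changes all around them.

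As in \cite{PZ}, the proof has three ingredients. The first is the tail behavior of $\chi_N$, which is known \cite{LM,LMR}.

The second is strong correlation below the scale $N^{5/6}$. Adding that many points raises $L_N$ by about $N^{1/3}$, much more than its fluctuations. We must therefore show that this drift is deterministic to high precision. Growth is not reversible, and monotonicity only reaches the scale $N^{2/3}$. Our argument takes place in the chaos expansion. There, growth acts by dilating all the vertical gaps between the arguments of a kernel. The dilations of different gaps are commuting unitary groups. This lets us add up their effects, each of which is controlled by inserting a single strip into the environment.

The third is decorrelation above $N^{5/6}$, for events of polynomially small probability. This is a question of noise sensitivity. Ganguly and Hammond \cite{GH}, building on \cite{Ch}, located the corresponding transition for the overlap of geodesics in Brownian last passage percolation; see also \cite{Bh1,Bh2}. Ahlberg, Hillairet and Toropova \cite{AHT} proved noise sensitivity of passage times with geometric weights. We know of no published decorrelation estimate for passage times near the critical noise, and we derive the one we need from a reverse Poincar\'e inequality. The use of a differential inequality is inspired by Tassion and Vanneuville \cite{TV}, and the view of the chaos expansion as a random set by \cite{GPS}. The treatment of irregular scales follows the pattern of Kesten's arguments for arm events \cite{Ke}.

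\subsection*{Structure of the paper}
Section~\ref{sec:est} introduces the Poisson model and states the decorrelation and correlation estimates. Section~\ref{sec:thm} deduces the theorems from them. Section~\ref{sec:geo} collects uniform bounds on passage times. Section~\ref{sec:cor} proves the correlation estimate. Section~\ref{sec:stab} shows that geodesics survive a critical amount of noise, and Section~\ref{sec:dec} uses this to prove the decorrelation estimate. Section~\ref{sec:tail} extends both estimates to the tails.

\section{The Poisson model and the decorrelation and correlation estimates}\label{sec:est}

The letters $c,C$ denote positive constants that may change from line to line. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(n^{-D})$ for every $D$.

\subsection{The model}
Let $X$ be a Poisson process of intensity one in the plane. A \emph{path} is a continuous curve along which both coordinates strictly increase. Its \emph{weight} is the number of points of $X$ on it, not counting its starting point. Let $L(p,q)$ be the largest weight of a path from $p$ to $q$, and let $L_V(p,q)$ be the same quantity for $X\cap V$. The \emph{deficit} of such a path is $L(p,q)$ minus its weight. A \emph{geodesic} is a path of deficit zero. Passing to a subpath does not increase the deficit.

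If $q-p=(\Delta x,\Delta y)$, put
\[
\mu(p,q)=2\sqrt{\Delta x\,\Delta y},\qquad \ell(p,q)=\Delta x+\Delta y .
\]
Let $\nn=(n,n)$ and $T=L(0,\nn)$. The maps $(x,y)\mapsto(ax,y/a)$ preserve $X$, and they preserve the two dynamics defined below. Statements about $T$ therefore apply to $L(p,q)$ with $n=\mu(p,q)/2$.

We use the following facts from \cite{BDJ,LM,LMR}. The variable $(T-2n)/n^{1/3}$ converges to the Tracy--Widom law. For $n\ge1$ and $u\ge0$,
\begin{equation}\label{eq:exp}
\Pr(|T-2n|\ge un^{1/3})\le Ce^{-cu}.
\end{equation}
If $x\to\infty$ with $x\le\log n$, then
\begin{equation}\label{eq:tails}
\log\Pr(T-2n\ge xn^{1/3})\sim-\tfrac43x^{3/2},\qquad
\log\Pr(T-2n\le -xn^{1/3})\sim-\tfrac1{12}x^{3}.
\end{equation}

We also use the chaos expansion; see \cite[Chapters 18--20]{LP}. Put $D_vF=F(X\cup\{v\})-F(X)$. For $S=\{v_1,\dots,v_k\}$ put $\hat F(S)=\E D_{v_1}\cdots D_{v_k}F$. Write $\int dS$ for $\sum_{k\ge1}\frac1{k!}\int dv_1\cdots dv_k$. Let $(X^t)$, with $X^0=X$, be the stationary reversible process in which points die at rate one and are born at rate one per unit area. For square integrable $F$,
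\begin{align}
\Gamma_t(F):=\Cov\big(F(X),F(X^t)\big)&=\int e^{-t|S|}\hat F(S)^2\,dS,\label{eq:fock}\\
-\frac d{dt}\Gamma_t(F)&=e^{-t}\int\E\big[D_vF(X)\,D_vF(X^t)\big]\,dv.\label{eq:mehler}
\end{align}
In particular $\E[F(X)F(X^t)]$ is nonincreasing in $t$. We have $D_vT\in\{0,1\}$. By Mecke's formula, $\int\E D_vT\,dv$ is the expected number of points that lie on every geodesic. Hence
\begin{equation}\label{eq:size}
\int\hat T^2\,dS\le Cn^{2/3},\qquad \int|S|\hat T^2\,dS=\int\E D_vT\,dv\le \E T\le Cn .
\end{equation}

Growth is described by an increasing family $(X_\theta)$ of Poisson processes with intensities $\theta$ and independent increments. Let $T(\theta)$ be the value of $T$ for $X_\theta$. Suppose $\theta<\theta'$, $F=F(X_\theta)$ and $G=G(X_{\theta'})$, and compute each kernel at its own intensity. The kernel of $\E[G\mid X_\theta]$ is $\hat G$. By this and the Cauchy--Schwarz inequality,
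\begin{equation}\label{eq:growth}
\Cov(F,G)=\int\theta^{|S|}\hat F\hat G\,dS,\qquad
\Cov(F,G)^2\le\Gamma_t(F)\Gamma_t(G),\quad t=\tfrac12\log\tfrac{\theta'}{\theta}.
\end{equation}

\subsection{Decorrelation estimates}

\begin{proposition}\label{prop:dec}
There is $c_0>0$ such that $\Gamma_t(T)\le Cn^{2/3}(tn^{1/3})^{-c_0}$ for all $n\ge1$ and $t>0$.
\end{proposition}

Fix a smooth $\varphi:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$.

\begin{proposition}\label{prop:dectail}
Let $\delta>0$. There are $c>0$ and functionals $\tilde T$, with $|\tilde T-T|\le n^{1/3}$ w.o.p., such that the following holds for every $D$ and all large $n$. For $t\ge n^{-1/3+\delta}$, $x\in\mathbb R$ and either sign, $F=\varphi(\pm(\tilde T-2n)n^{-1/3}-x)$ satisfies
\[
\Gamma_t(F)\le n^{-c}\Pr\big(\pm(T-2n)\ge(x-2)n^{1/3}\big)^2+n^{-D}.
\]
\end{proposition}

\subsection{Correlation estimates}
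In the next two statements $\delta\in(0,1/3)$ is fixed, and the bounds are uniform in $0\le\varepsilon\le n^{-1/3-\delta}$.

\begin{proposition}\label{prop:cor}
We have $\E\big(T(1+\varepsilon)-T(1)-\varepsilon n\big)^2\le Cn^{2/3-\delta/3}$.
\end{proposition}

\begin{proposition}\label{prop:cortail}
We have $|T(1+\varepsilon)-T(1)-2n(\sqrt{1+\varepsilon}-1)|\le3n^{1/3}$ w.o.p.
\end{proposition}

\section{Proof of the upper and lower limits}\label{sec:thm}

Let the points $U_i$ arrive at the times of an independent Poisson process of rate one. Let $L[\lambda]$ be the length of the longest increasing subsequence at time $\lambda$, and put $\chi[\lambda]=(L[\lambda]-2\sqrt\lambda)/\lambda^{1/6}$. The process $(L[\theta n^2])_\theta$ has the law of $(T(\theta))_\theta$. With $N^\pm=\lfloor N\pm N^{3/5}\rfloor$, we have
\begin{equation}\label{eq:depo}
L[N^-]\le L_N\le L[N^+],\qquad L_{N^-}\le L[N]\le L_{N^+}
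\end{equation}
outside an event of probability $Ce^{-N^c}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\sqrt{N^\pm}-\sqrt N=o(N^{1/6})$, by \eqref{eq:depo} it suffices to treat $\chi[\lambda]$ along the integers. Fix $a>0$. For the sign $+$ put $x_M=a(\log M)^{2/3}$ and $\alpha=\frac43a^{3/2}$. For the sign $-$ put $x_M=a(\log M)^{1/3}$ and $\alpha=a^3/12$. By \eqref{eq:tails}, uniformly in $\lambda\in[M,2M]$,
\begin{equation}\label{eq:alpha}
\Pr(\pm\chi[\lambda]\ge x_M+O(1))=M^{-\alpha+o(1)}.
\end{equation}
Let $E_M$ be the event that $\pm\chi[\lambda]\ge x_M$ for some integer $\lambda\in[M,2M]$. We show that, for large $M$, $\Pr(E_M)\le M^{-c}$ if $\alpha>1/6$, and $\Pr(E_M^c)\le M^{-c}$ if $\alpha<1/6$. The value $\alpha=1/6$ corresponds to $a=1/4$ and $a=2^{1/3}$ respectively. The theorem then follows from the Borel--Cantelli lemma along powers of two.

Suppose $\alpha>1/6+\delta$ with $\delta>0$ small. Cover $[M,2M]$ by $O(M^{1/6+\delta})$ intervals $[\lambda,\lambda+\lambda^{5/6-\delta}]$. By Proposition~\ref{prop:cortail}, w.o.p.\ the event $E_M$ forces $\pm\chi[\lambda]\ge x_M-4$ at one of the left endpoints. Now use \eqref{eq:alpha} and a union bound.

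Suppose $\alpha<1/6-\delta$. Consider the points $\lambda_k=M+k\lceil M^{5/6+\delta}\rceil$ of $[M,2M]$. Let $F_k$ be the variable of Proposition~\ref{prop:dectail} for the configuration at time $\lambda_k$, with $x=x_M+1$. Then $\E F_k=M^{-\alpha+o(1)}$. By \eqref{eq:growth} and Proposition~\ref{prop:dectail}, $\Cov(F_k,F_l)\le M^{-2\alpha-c}$ for $k\ne l$. Since $\Var F_k\le\E F_k$, Chebyshev's inequality gives
\[
\Pr\Big(\sum_kF_k=0\Big)\le M^{\alpha+\delta-1/6+o(1)}+M^{-c+o(1)}.
\]
W.o.p., if some $F_k$ is positive then $E_M$ occurs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corr}]
By \eqref{eq:depo} and Proposition~\ref{prop:cor}, $\|L_N-L[N]\|_2=o(N^{1/6})$. The Tracy--Widom limit gives $\Var L[N]\ge cN^{1/3}$. The first assertion now follows from Proposition~\ref{prop:cor}. The second follows from \eqref{eq:growth} and Proposition~\ref{prop:dec}.
\end{proof}

\section{Uniform estimates for passage times}\label{sec:geo}

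For $v=(x,y)$ write $s(v)=y$ and $\xi(v)=x-y$. Horizontal lines are called \emph{rows}, and distances from a segment are measured along rows. The quantity $\ell-\mu=(\sqrt{\Delta x}-\sqrt{\Delta y})^2$ is convex and homogeneous of degree one in $(\Delta s,\Delta\xi)$. When $|\Delta\xi|\le\Delta s/2$, it is of order $(\Delta\xi)^2/\Delta s$ and its second derivative in $\Delta\xi$ is of order $1/\Delta s$.

Bounds of the following type go back to \cite{BSS}. We include the proof.

\begin{lemma}\label{lem:box}
Let $1\le z\le ch^{1/3}$, and consider a translate of the box $\{|s|\le h,\ |\xi|\le zh^{2/3}\}$. Call a pair $p,q$ in it \emph{long} if $s(q)-s(p)\ge h/100$.
\begin{enumerate}
\item[(a)] For $u\ge1$, with probability at least $1-Cz^Ce^{-cu}$, all long pairs satisfy $|L-\mu|\le uh^{1/3}$.
\item[(b)] With probability at least $1-Ce^{-cz^2}$, every path of deficit at most $cz^2h^{1/3}$ that joins a long pair stays within $zh^{2/3}/100$ of the segment $pq$.
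\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $m$ be a small multiple of $h/z^3$; we may assume $m\ge64$. For each $i\ge0$ with $m_i=8^{-i}m\ge64$, take the lattice with spacings $m_i$ in $s$ and $m_i^{2/3}$ in $\xi$. Given $p$, choose points $p_i^\pm$ of this lattice with
\[
2m_i\le\pm(s(p_i^\pm)-s(p))\le3m_i,\qquad|\xi(p_i^\pm)-\xi(p)|\le m_i^{2/3}.
\]
At most $Cz^C32^i$ pairs arise as $(p_{i+1}^+,p_i^+)$ or $(p_i^-,p_{i+1}^-)$. At most $Cz^C$ arise as $(p_0^+,q_0^-)$ or $(p_0^-,q_0^+)$ from a long pair. By \eqref{eq:exp}, with the stated probability, pairs of the first kind have $L\ge\ell-C(u+i)m_i^{1/3}$ and pairs of the second kind have $|L-\mu|\le uh^{1/3}$.

Summing over $i$ shows that $L\ge\ell-Cuh^{1/3}$ for $(p,p_0^+)$ and for $(p_0^-,p)$. By superadditivity,
\begin{align*}
L(p,q)&\ge L(p,p_0^+)+L(p_0^+,q_0^-)+L(q_0^-,q),\\
L(p,q)&\le L(p_0^-,q_0^+)-L(p_0^-,p)-L(q,q_0^+).
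\end{align*}
Moving the endpoints to these lattice points changes $\ell-\mu$ by $O(h^{1/3})$. This proves (a) after rescaling $u$. The constant $100$ played no role.

(b) Apply (a), with $u$ a small multiple of $z^2$, to the box enlarged four times. Extend the segment $pq$ by its own length in both directions, to points $p^-$ and $q^+$. Suppose the path contains a point $v$ at distance $zh^{2/3}/100$ from the segment. Then
\[
L(p^-,v)+L(v,q^+)\ge L(p^-,p)+L(p,q)+L(q,q^+)-cz^2h^{1/3}.
\]
On the other hand $\mu(p^-,v)+\mu(v,q^+)\le\mu(p^-,q^+)-c'z^2h^{1/3}$ with an absolute $c'>0$. This is a contradiction if $c$ and $u/z^2$ are small.
\end{proof}

Given a center $o$ and a \emph{unit} $m\ge1$, put
\[
\Omega(R)=\{|s-s(o)|\le Rm,\ |\xi-\xi(o)|\le R^{3/4}m^{2/3}\}.
\]
Let $G(R)$ be the event that the following hold for all $p,q\in\Omega(2R)$ with $s(q)-s(p)\ge Rm/2$:
\begin{itemize}
\item $|L_{\Omega(4R)}(p,q)-\mu(p,q)|\le R^{1/2}m^{1/3}$;
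\item every path from $p$ to $q$ in $\Omega(4R)$ of weight at least $L_{\Omega(4R)}(p,q)-m^{1/3}$ stays within $R^{3/4}m^{2/3}/10$ of the segment $pq$.
\end{itemize}
This event depends only on $X\cap\Omega(4R)$. Apply Lemma~\ref{lem:box} with $h=2Rm$ and $z=(2R)^{1/12}$. On the event in (b), $L_{\Omega(4R)}=L$ for these pairs. So there is an absolute constant $R_0$, a power of two, such that
\begin{equation}\label{eq:G}
\Pr(G(R)^c)\le Ce^{-R^c}\le\tfrac14\qquad(R\ge R_0).
\end{equation}

\begin{lemma}\label{lem:tube}
Let $R_0\le R\le R_1$ be powers of two, and assume $G(R),G(2R),\dots,G(R_1)$. Let $\gamma$ be a path of deficit at most $m^{1/3}$ that runs inside $\Omega(R_1)$ from a point of $\Omega(1)$ to the top of $\Omega(R_1)$. Then the part of $\gamma$ in the rows of $\Omega(R)$ lies in $\Omega(R)$. The same holds for a path from the bottom of $\Omega(R_1)$ to $\Omega(1)$.
\end{lemma}

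\begin{proof}
Suppose the conclusion holds for $2R'$. Apply $G(R')$ to the part of $\gamma$ in $\Omega(2R')$. In the rows of $\Omega(R')$ this gives
\[
m^{-2/3}|\xi-\xi(o)|\le1+0.51(2R')^{3/4}+0.1R'^{3/4}\le R'^{3/4},
\]
provided $R_0$ is large. Now use downward induction.
\end{proof}

\begin{lemma}\label{lem:incr}
Fix $\eta\in(0,1/100)$. W.o.p., the following holds for all $1\le y\le n^{2/3}$ and all $p,v,v'$ in $\{|s|\le3n,\ |\xi|\le n^{2/3+\eta}\}$ with $s(v)-s(p)\ge n/4$ and $|v-v'|\le y$:
\[
|L(p,v')-L(p,v)-\ell(v,v')|\le n^{10\eta}\sqrt y .
\]
The analogous bound holds when the starting point is moved.
\end{lemma}

\begin{proof}
It suffices to treat dyadic $y$. Put $k=8y^{3/2}$. If $k\ge n^{1-20\eta}$, the claim follows from Lemma~\ref{lem:box}(a).

Otherwise use boxes of unit $k$. The points $v,v'$ lie in $\Omega(1)$ for some center in $\mathbb Z^2$. Let $R\asymp n^\eta$ be a power of two. W.o.p.\ the events $G(R),G(2R),\dots$ hold for all relevant centers. By Lemma~\ref{lem:box}(b), w.o.p.\ the geodesics in question satisfy $|\xi|\le2n^{2/3+\eta}$. So Lemma~\ref{lem:tube} applies, with $R_1k\le Ck^{1/9}n^{8/9+4\eta/3}=o(n)$.

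A geodesic from $p$ to $v$ thus passes through a point $u$ on the bottom of $\Omega(R)$ and then stays in $\Omega(R)$. By $G(R)$,
\[
L(p,v')-L(p,v)\ge L(u,v')-L(u,v)\ge\ell(v,v')-CR^{1/2}k^{1/3}.
\]
Exchange $v$ and $v'$ for the reverse bound. Rotate the plane by $\pi$ for the last assertion.
\end{proof}

\section{Proof of the correlation estimate}\label{sec:cor}

\subsection{Inserting one strip}
Let $T_H=L(0,(n,H))$ and $f_H=\hat T_H$. For $0\le r\le H$, cut the environment along row $r$, move the upper part up by $y$, and fill the gap with an independent Poisson process. Let $T^{r,y}$ be the resulting passage time from $0$ to $(n,H+y)$. Let $S^{r,y}$ be the set $S$ with its points above row $r$ moved up by $y$. The kernel of $\E[T^{r,y}\mid X]$ is $f_{H+y}(S^{r,y})$.

\begin{lemma}\label{lem:insert}
Fix $\eta>0$ and let $|H-n|\le n^{2/3}$. For $y\le n^{2/3}$,
\begin{equation}\label{eq:ins1}
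\E(T^{r,y}-T_H-y)^2\le Cn^\eta(1+y).
\end{equation}
For $y\le2H$,
\begin{equation}\label{eq:ins2}
\int\big(f_{H+y}(S^{r,y})-f_H(S)\big)^2dS\le C\min(n^2y^2,\,n^\eta y).
\end{equation}
\end{lemma}

\begin{proof}
After a rotation by $\pi$ we may assume $r\ge H/2$. Let $g(x)$ be the passage time from $(x,r)$ to $(n,H)$ in $X$. With $L$ computed in the enlarged environment,
\[
T^{r,y}=\max_x\{L(0,(x,r+y))+g(x)\},\qquad T_H=\max_x\{L(0,(x,r))+g(x)\}.
\]
Lemma~\ref{lem:box}(b) localizes the maximizers in both formulas. Lemma~\ref{lem:incr} then shows that $\Delta=T^{r,y}-T_H$ satisfies $|\Delta-y|\le n^{\eta/2}\sqrt{1+y}$ w.o.p. Since $\Delta$ has polynomially bounded moments, \eqref{eq:ins1} follows.

The left side of \eqref{eq:ins2} is the variance of $\E[\Delta\mid X]$. This variable lies in $[0,ny]$, which gives the bound $n^2y^2$. That bound also settles the case $y\le n^{-2}$. For $1\le y\le n^{2/3}$ use \eqref{eq:ins1}. For larger $y$ use $\Var\Delta\le Cn^{2/3}$.

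Finally let $n^{-2}\le y\le1$. Stretching the height is equivalent to raising the intensity, so $H\partial_H\E T_H=\int\E D_vT_H\,dv\le Cn$. Hence $\E\Delta\le Cy$. Since $\Delta\ge0$ always and $\Delta\le n^\eta$ w.o.p., we get $\E\Delta^2\le Cn^\eta y$.
\end{proof}

\subsection{Growth as a product of commuting dilations}

\begin{proof}[Proof of Proposition~\ref{prop:cor}]
Put $\theta=1+\varepsilon$, $w=n^{2/3-\delta/2}$ and $\eta=\delta/10$. Note that $\varepsilon n\le w$. Since $\E T(\theta)=\E T_{\theta n}$, \eqref{eq:ins1} bounds the squared mean of $T(\theta)-T(1)-\varepsilon n$ by $Cn^\eta w$. It remains to bound the variance.

Let $\theta S$ be the set $S$ with all heights multiplied by $\theta$. The operator $(Vf)(S)=\theta^{|S|/2}f(\theta S)$ is unitary on $L^2(dS)$. The kernel of $T(\theta)$ is $f_{\theta n}(\theta S)$. So \eqref{eq:growth} gives
\[
\Var(T(\theta)-T(1))=\|f_n-Vf_{\theta n}\|^2+2\big\langle(1-\theta^{-|S|/2})f_n,\,Vf_{\theta n}\big\rangle .
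\]
We have $(1-\theta^{-|S|/2})^2\le\varepsilon|S|$. By \eqref{eq:size}, the last term is at most $Cn^{1/3}\sqrt{\varepsilon n}\le Cw$. By \eqref{eq:ins1} with $r=H$,
\begin{equation}\label{eq:H}
\|f_H-f_n\|^2\le Cn^\eta w\qquad(|H-n|\le w).
\end{equation}
It therefore suffices to prove that $\|f_n-Vf_n\|^2\le Cn^\eta w$.

\emph{Step 1: the height as a variable.}
Let $\zeta\ge0$ be the tent function on $[n-w,n+w]$ with $\int\zeta^2=1$. In $L^2(dS\,dH)$ put
\[
\Phi(S,H)=f_H(S)\zeta(H),\qquad\Phi_0(S,H)=f_n(S)\zeta(H).
\]
Let $\mathbf V^\sigma$ be the unitary dilation of $H$ and of all the heights in $S$ by $e^\sigma$. Then $\mathbf V^{\log\theta}\Phi_0=(Vf_n)\otimes\tilde\zeta$, where $\|\tilde\zeta\|=1$ and $\langle\zeta,\tilde\zeta\rangle\in[0,1]$. Expanding the squares, for either sign of $\langle f_n,Vf_n\rangle$, gives
\[
\|f_n-Vf_n\|^2\le2\|\Phi_0-\mathbf V^{\log\theta}\Phi_0\|^2 .
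\]
By \eqref{eq:H} we may replace $\Phi_0$ by $\Phi$ here at a cost of $Cn^\eta w$.

\emph{Step 2: gaps.}
The function $\Phi$ is supported on sets $S$ whose heights satisfy $0<y_1<\dots<y_k<H$. Replace $(y_1,\dots,y_k,H)$ by the gaps
\[
b_0=y_1,\qquad b_j=y_{j+1}-y_j\quad(0<j<k),\qquad b_k=H-y_k .
\]
Then $dS\,dH$ becomes Lebesgue measure in the abscissas and the gaps. For each $k$, $\mathbf V^\sigma$ is the product of the commuting unitary groups $V_j^\sigma$, $0\le j\le k$, where $V_j^\sigma$ dilates $b_j$ alone. Let $V_j^\sigma$ be the identity when $j>k$.

Let $\nu$ be the joint spectral measure of $\Phi$ for these groups, with frequencies $\omega_j$. We have
\[
|1-e^{i\sigma\sum_j\omega_j}|^2\le2\sigma\sum_j|\omega_j|,\qquad
|\omega|=\frac1\pi\int_0^\infty|1-e^{i\sigma\omega}|^2\frac{d\sigma}{\sigma^2}.
\]
Integrating against $\nu$ gives
\begin{equation}\label{eq:comm}
\|\Phi-\mathbf V^{\log\theta}\Phi\|^2\le\varepsilon\int_0^\infty\sum_j\|\Phi-V_j^\sigma\Phi\|^2\,\frac{d\sigma}{\sigma^2}.
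\end{equation}

\emph{Step 3: dilating a gap inserts a strip.}
By \eqref{eq:size}, $\int(|S|+1)\Phi^2\le Cn$. So the range $\sigma\ge1$ contributes at most $Cn$ to the integral in \eqref{eq:comm}. For the same reason, when $\sigma\le1$ we may drop the Jacobian $e^{\sigma/2}$ from $V_j^\sigma$, at the cost of a factor two and a term $Cn$.

What remains of $V_j^\sigma$ lengthens the $j$th gap by $y=(e^\sigma-1)b_j\le2H$, and $d\sigma/\sigma^2\le4b_j\,dy/y^2$. A sum over gaps with weights $b_j$ is an integral over rows $r\in[0,H]$. Hence the integral in \eqref{eq:comm} is at most
\[
Cn+C\int dH\int_0^Hdr\int_0^{2H}\frac{dy}{y^2}\int\big(\Phi(S^{r,y},H+y)-\Phi(S,H)\big)^2dS .
\]
Only $H\asymp n$ contributes. Write the difference as
\[
\big(f_{H+y}(S^{r,y})-f_H(S)\big)\zeta(H)+f_{H+y}(S^{r,y})\big(\zeta(H+y)-\zeta(H)\big).
\]
By \eqref{eq:ins2}, the first term contributes at most $Cn^{1+\eta}\log n$. For the second we use
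\[
\int f_{H+y}(S^{r,y})^2dS\le Cn^{2/3},\qquad\int(\zeta(H+y)-\zeta(H))^2dH\le C\min(1,y^2/w^2).
\]
It contributes at most $Cn^{5/3}/w$, which is the larger of the two. So \eqref{eq:comm} is at most $C\varepsilon n^{5/3}/w\le Cw$.
\end{proof}

\section{Stability of geodesics under critical noise}\label{sec:stab}

Consider boxes of unit $m$. Let $U=U(R)$ be the part of $\Omega(2R)$ in the rows of $\Omega(R)$. The next statement says that a noisy copy of the environment locates a positive fraction of every geodesic across $\Omega(R)$. It matters that its constants do not depend on $m$. Related arguments for Brownian last passage percolation appear in \cite{GH,Bh1}.

\begin{proposition}\label{prop:stab}
For each $R\ge R_0$ there are $c_R,C_R,m_R>0$ with the following property. Let $m\ge m_R$, $t\le m^{-1/3}$ and $Y=X^t$. There is a set $F\subset U$, determined by $Y\cap U$ and of area at most $C_Rm$, such that with probability at least $1-Ce^{-R^c}$,
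\begin{equation}\label{eq:stab}
\big|\{v\in F:\ L_U(p,v)+L_U(v,q)=L_U(p,q)\}\big|\ge c_Rm
\end{equation}
for all $p$ on the bottom and $q$ on the top of $\Omega(R)$. The passage times here are those of $X$.
\end{proposition}

\subsection{Stationary profiles}
Let $\nu$ be the counting function of an independent Poisson process of rate $\lambda\in[\frac12,2]$ on row $r-k$, with $\nu(0)=0$. Put
\[
f(x)=\sup_z\{\nu(z)+L((z,r-k),(x,r))\}.
\]
We disregard the values of such profiles at their jumps. The following facts are known.
\begin{enumerate}
\item[(P1)] The jumps of $f$ form a Poisson process of rate $\lambda$. If the planar process has intensity $\theta$, then $\E f(x)=\lambda x+\theta k/\lambda$. The extreme maximizers $z$ are monotone in $x$. For $1\le u\le k^{1/3}$, they lie within $uk^{2/3}$ of $x-k/\lambda^2$ except with probability $Cu^{-3}$. See \cite{CG} and \cite[Section 2]{CP}.
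\item[(P2)] Suppose the maximizers for all $x$ in an interval lie to the right of a point $p$ of row $r-k$. Then on that interval the increments of $f$ dominate those of $L(p,\cdot)$. If they lie to the left of $p$, the inequality is reversed \cite[Lemma 1]{CP}.
\item[(P3)] Take a stationary $M/M/1$ queue with arrival rate $\lambda_-$ and service rate $\lambda_+>\lambda_-$, whose time runs from right to left. Let $\nu^+$ count its services, used or not, and let $\nu^-$ count its departures. Then the jumps of the resulting pair $(f^+,f^-)$ have the same joint law as those of $(\nu^+,\nu^-)$. This is \cite[Theorem 1]{FM}, after a reflection.
\end{enumerate}
Rotating the construction by $\pi$, with independent data on row $r+k$, gives decreasing profiles $g^\pm$ with jump rates $\lambda_\pm$. Put
\[
\Psi^+=f^++g^-,\qquad\Psi^-=f^-+g^+ .
\]
These are simple random walks in continuous time, and $\Psi^+-\Psi^-$ is nondecreasing.

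By Burke's theorem, the past departures of the queue are independent of its present length and of its future arrivals and services. Hence, for a fixed interval $I$, the following three families of increments are independent:
\begin{equation}\label{eq:burke}
\Psi^+\text{ to the left of }I,\qquad(\Psi^+,\Psi^-)\text{ in }I,\qquad\Psi^-\text{ to the right of }I.
\end{equation}
Independence of this kind was used in \cite{BBS}.

\subsection{One row at one scale}
Let $\varepsilon$ be small, $k\ge\varepsilon^{-7}$ and $tk^{1/3}\le\varepsilon^{20}$. Put
\[
w=k^{2/3},\qquad y=\varepsilon w,\qquad Z=\varepsilon^{-1/50},\qquad\lambda_\pm=1\pm Z^2k^{-1/3}.
\]
Call the scale \emph{terminal} if $k\le\varepsilon^{-9}$. Put $\tau=0$ in that case, and $\tau=\varepsilon^2k^{1/3}\ge\varepsilon^{-1}$ otherwise. Build $\Psi^\pm_X$ and $\Psi^\pm_Y$ from the same boundary data.

A point $x$ of row $r$ is a \emph{candidate} if
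\[
\Psi_Y^-(x+u)\le\Psi_Y^-(x)+\tau\quad\text{and}\quad\Psi_Y^+(x-u)\le\Psi_Y^+(x)+\tau\qquad(0\le u\le w).
\]
A candidate $x$ is \emph{isolated} if $\Psi_Y^+-\Psi_Y^-$ is constant on $[x-2y,x+2y]$ and, unless the scale is terminal, no candidate $x'$ has $\varepsilon y\le|x-x'|\le y$.

\begin{lemma}\label{lem:row}
Let $\cW$ be an interval of length $w$ in row $r$, and let $\cW'$ be its $2w$-neighborhood. With probability at least $1-CZ^{-6}$ the following hold.
\begin{enumerate}
\item[(i)] Let $p',q'$ lie in rows $r-k$, $r+k$, with $\xi$-coordinates within $Zw$ of those of $\cW$. Then on $\cW'$ the increments of $\Psi=L(p',\cdot)+L(\cdot,q')$ lie between those of $\Psi_X^-$ and $\Psi_X^+$.
\item[(ii)] $|\Psi_X^\pm-\Psi_Y^\pm|\le\tau/2$ on $\cW'$.
\item[(iii)] Every candidate in $\cW$ is isolated.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\pm(k-k/\lambda_\pm^2)\ge Z^2w$. Apply (P1) with $u=Z^2/2$ at the ends of $\cW'$, and then (P2).

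(ii) Suppose the scale is terminal. On the event just used, taken for both $X$ and $Y$, the profiles on $\cW'$ involve only a region of area $Ck^2$. There $X=Y$ except with probability $Ctk^2\le C\varepsilon^5$.

Otherwise let $f$ be any of the four profiles. Differentiating the mean in (P1) with respect to $\theta$ gives $\int\E D_vf(x)\,dv\le2k$. By \eqref{eq:mehler}, $\E(f_X(x)-f_Y(x))^2\le4tk$. So $|f_X-f_Y|\le\tau/8$ on a grid of spacing $\varepsilon^5w$ in $\cW'$, except with probability $C\varepsilon^{-5}tk/\tau^2\le C\varepsilon^{11}$. By Poisson tail bounds, the centered profiles oscillate by at most $\tau/16$ on every cell of the grid, except with probability $Ce^{-c/\varepsilon}$.

(iii) We drop the subscript $Y$. Choose $O(1/\varepsilon)$ intervals $I$ of length $6y$ such that each $[x-2y,x+2y]$, $x\in\cW$, lies in one of them. Except with probability $Ce^{-cZ}$, both walks oscillate by at most $Z\sqrt y$ on each $I$. If this holds and $I$ contains a candidate, then two further events occur. First, $\Psi^-$ rises by at most $M=2Z\sqrt y$ over a distance $w/2$ to the right of $I$. Second, $\Psi^+$ does the same to the left of $I$.

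The overall rise of $\Psi^-$ is geometric with ratio $\lambda_-/\lambda_+$. The walk is above its starting level somewhere beyond distance $w/2$ with probability at most $Ce^{-cZ^4}$. So each of the two events has probability at most
\[
(M+1)(1-\lambda_-/\lambda_+)+Ce^{-cZ^4}\le CZ^3\varepsilon^{1/2}.
\]

A candidate that is not isolated also forces one of two events inside $I$. The first is an unused service in one of the two queues. The queue length on entering $I$ is geometric, and the maximal excess of services over arrivals in $I$ has mean $O(\sqrt y)$. So this event has probability at most $CZ^2\varepsilon^{1/2}$.

The second arises only at a nonterminal scale. It is that $\Psi^+$ comes within $\tau$ of its maximum over $I$ at two points $\varepsilon y$ or more apart. Then one of $O(1/\varepsilon)$ fixed points divides $I$ into two parts whose maxima differ by at most $\tau$. For a symmetric walk, the reflection principle bounds the probability of this by $C\varepsilon^{-1}\tau/\sqrt y=C\varepsilon^{1/2}$. The law of $\Psi^+$ on $I$ has a density with respect to the symmetric law. This density is bounded in $L^2$, because $(Z^2k^{-1/3})^2y\le1$. So the second event has probability at most $C\varepsilon^{1/4}$.

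By \eqref{eq:burke}, the total is at most $C\varepsilon^{-1}(Z^3\varepsilon^{1/2})^2\varepsilon^{1/4}\le CZ^{-6}$.
\end{proof}

Call $\cW$ \emph{good} if (i)--(iii) hold. Suppose a geodesic passes through $x\in\cW$ and through points $p',q'$ as in (i). Then $x$ maximizes $\Psi$. If $\cW$ is good, it follows that $x$ is an isolated candidate.

\subsection{All scales}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
Center the boxes at the origin. A \emph{crossing} is a geodesic of $X$ from the bottom to the top of $\Omega(R)$. The \emph{middle rows} are those with $|s|\le Rm/2$. By Lemma~\ref{lem:box}, with probability at least $1-Ce^{-R^c}$, all crossings stay in $U$ and have at least $Rm$ points in the middle rows. We work on this event. The other exceptional events below have arbitrarily small total probability if we take first $\varepsilon_1$ small and then $m$ large, depending on $R$.

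\emph{Step 1: wide rows.}
The middle part of $U$ lies in a square of side $D=2Rm$. Let $b=\lfloor Rm\rfloor-1$. Consider chains of $b+1$ points in this square for which at least half of the steps have $\min(\Delta x,\Delta y)<c_1$. Insert the factor $e^{2D-\sum(\Delta x+\Delta y)}\ge1$ in the first moment. The expected number of such chains is then at most $D^2e^{2D}2^b(2c_1)^{b/2}$. For a small absolute $c_1\in(0,1)$ this tends to zero, and we assume there are none.

Given a crossing $\gamma$, call a middle row \emph{wide} if it meets a rectangle of width at least $c_1$ spanned by consecutive points of $\gamma$. The wide rows have measure at least $c_1Rm/3$. Every interior point of such a rectangle lies on a crossing with the same endpoints as $\gamma$.

\emph{Step 2: scales.}
Put $\varepsilon_{j+1}=\varepsilon_j^{42/41}$ and $k_j=\varepsilon_j^{60}m$, and define $w_j,y_j,Z_j$ accordingly. Then $tk_j^{1/3}\le\varepsilon_j^{20}$ and $y_{j+1}=\varepsilon_jy_j$. Let $J$ be the first terminal scale. For large $m$ we have $J\ge2$, and $k_J\ge\varepsilon_{J-1}^{-9+60/41}\ge\varepsilon_J^{-7}$. So Lemma~\ref{lem:row} applies for all $j\le J$.

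Fix $j$ and drop it from the notation. Divide the rows into blocks of height $k$. Use the same boundary data for all rows of a block, and independent data for different blocks. Divide each row into windows $\xi\in[aw,(a+1)w]$, $a\in\mathbb Z$. At most $C_R\varepsilon^{-100}$ cells of this grid meet $U$.

Apply Lemma~\ref{lem:tube} with unit $k$ at the center of each cell. We may start from a box of half-height $CRm(k/m)^{1/9}\le Rm/4$, since such a box is wider than $U$. By \eqref{eq:G}, except with probability $C_R\varepsilon^{-100}e^{-Z^c}$,
\begin{equation}\label{eq:slow}
|\xi(v)-\xi(v')|\le Zw
\end{equation}
whenever $v,v'$ lie on a crossing, $v$ is in a middle row, and $|s(v)-s(v')|\le Zk$.

Next consider a region made of $\lfloor Z\rfloor$ consecutive blocks and $\lceil6Z\rceil$ consecutive windows. Call one of its rows bad if it contains a window that is not good. A row is bad with probability at most $CZ^{-5}$. Blocks whose indices differ by at least three are independent. By Hoeffding's inequality, the proportion of bad rows exceeds $Z^{-1/4}$ with probability at most $Ce^{-c\sqrt Z}$. We exclude this event for all such regions that meet $U$.

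These failure probabilities, and the numbers $Z_j^{-1/4}$, have sums over $j$ that tend to zero with $\varepsilon_1$. By \eqref{eq:slow}, over $\lfloor Z\rfloor$ blocks a crossing stays in one of the regions above, together with all points of the same rows within distance one of it. So every crossing $\gamma$ has a set of wide rows, of measure at least $c_1Rm/4$, in which every window within distance one of $\gamma$ is good, at every scale.

\emph{Step 3: the set $F$.}
Let $\cT_r$ be the set of points of $U$ in the middle row $r$ that are isolated candidates at all scales $j\le J$. By induction on $j$, two points of $\cT_r$ within distance $y_1$ are within distance $y_J$. Let $F$ consist of the points $x\in\cT_r$ with $|\cT_r\cap[x-y_1,x]|\le1$. It meets each interval of length $y_1$ of a row in measure at most one. Since $y_1=\varepsilon_1^{41}m^{2/3}$, its area is at most $C_Rm$.

Let $\gamma$ be a crossing from $p$ to $q$, and let $r$ be one of the rows found in Step 2. This row contains a segment of length $c_1$ that meets $\gamma$ and whose points all lie on geodesics from $p$ to $q$. By \eqref{eq:slow} and the remark after Lemma~\ref{lem:row}, this segment lies in $\cT_r$. Fix $x$ in it and put $\mathcal C=\cT_r\cap[x-y_1,x+y_1]$. Then $|\mathcal C|\ge c_1$, and $\mathcal C$ lies within $y_J$ of $x$.

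At scale $J$ we have $\tau=0$. By (i) and (ii) of Lemma~\ref{lem:row} and the isolation of $x$, the functions $\Psi$, $\Psi_Y^+$, $\Psi_Y^-$ differ by constants on $[x-2y_J,x+2y_J]$. Here $\Psi$ is defined from a geodesic through $x$. Each $x'\in\mathcal C$ is a candidate, so $\Psi(x')\ge\Psi(x)$. Thus all of $\mathcal C$ lies on geodesics from $p$ to $q$.

Since $2y_J\le y_1$, the set $F$ contains the leftmost part of $\mathcal C$ of measure $c_1$. All geodesics from $p$ to $q$ stay in $U$. This proves \eqref{eq:stab} with $c_R=c_1^2R/4$.

So far $F$ depends also on the boundary data and on $Y\setminus U$. Freeze these data, and both configurations outside $U$, at values for which the conditional probability of success is at least its mean. The passage times in \eqref{eq:stab} involve only $X\cap U$, so the proposition follows.
\end{proof}

\section{Proof of the decorrelation estimate}\label{sec:dec}

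Put $Q(t)=\int\E[D_vT(X)D_vT(X^t)]\,dv$, so that $-\partial_t\Gamma_t(T)=e^{-t}Q(t)$. We prove a version of the inequality $\Gamma_t(T)\le CtQ(t)$. The covariance is bounded by the number of boxes of height $t^{-3}$ that nearly optimal paths visit in both environments. We then turn such visits into an overlap of geodesics at a bounded cost.

\subsection{Tiles}
Let $K=8^j$ with $j\ge j_0$ and $n/K\ge m_*$. The constants $j_0$ and $m_*$ are chosen last. Put
\[
I=\lfloor j/2\rfloor,\quad m_i=8^in/K,\quad t_i=m_i^{-1/3},\quad\rho=K^{1/100}n^{2/3},\quad d=nK^{-1/30}.
\]
The \emph{tiles} of level $i\le I$ are the cells of the lattice with spacings $m_i$ in $s$ and $m_i^{2/3}$ in $\xi$. Each is a union of $32$ tiles of the previous level. Let $\Lambda$ be the union of the tiles of level $I$ that meet $\{|\xi|\le\rho,\ d\le s\le n-d\}$. We consider only tiles in $\Lambda$; there are at most $K^3$ of each level. The boxes $\Omega(R)$ of a tile of level $i$ are centered at its center and have unit $m_i$.

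Let $\cZ$ be the following event. All paths from $0$ to $\nn$ of deficit at most $n^{1/3}$ satisfy $|\xi|\le\rho$. In addition $|L-\mu|\le n^{1/3}K^{-1/200}$ for the pairs $(0,p)$ and $(q,\nn)$, whenever $p$ and $q$ lie in rows $d$ and $n-d$ and have $|\xi|\le\rho$. By Lemma~\ref{lem:box}, $\Pr(\cZ^c)\le Ce^{-K^c}$.

For a tile of level $i$, let $N$ be the event that some path from $0$ to $\nn$ of deficit at most $m_i^{1/3}$ meets $\Omega(1)$. Let $H\subset N$ be the event that some geodesic does. A prime refers to $X'=X^{t_i}$. For $i\le I$ define
\[
u_i=m_i^{2/3}\sum_{\text{tiles}}\Pr(N\cap N'),\qquad h_i=m_i^{2/3}\sum_{\text{tiles}}\Pr(H\cap H'),
\]
where the sums run over the tiles of level $i$. For $i>I$ put $u_i=h_i=K^3n^{2/3}$. With $\Theta=2^{30}$, put
\[
\cU=\sum_{i\ge0}\Theta^{-i}u_i,\qquad\cH=\sum_{i\ge0}\Theta^{-i}h_i,\qquad\cQ=\sum_{i\le I}\Theta^{-i}t_iQ(t_i).
\]
The terms with $i>I$ contribute at most $C\mathsf e$, where $\mathsf e=n^{2/3}K^{-1/100}$.

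Let $R_1$ be the least power of two with $R_1^{3/4}m_i^{2/3}\ge3\rho$. For large $j_0$ we have $K^{4/9}\le R_1\le K$ and $R_1m_i\le CnK^{1/75-1/18}\le d/2$. Let $R_*\le2R_1$ be the least power of two $R\ge R_0$ such that $G(R')$ holds, for both $X$ and $X'$, for all powers of two $R'\in[R,R_1]$.

Suppose $N\cap\cZ$ holds and $R_*\le R\le R_1$, with $R$ a power of two. By Lemma~\ref{lem:tube}, a path as in the definition of $N$ crosses $\Omega(R)$ from a point $p$ on the bottom to a point $q$ on the top without leaving it. By $G(R)$, its weight there is at most $\mu(p,q)+R^{1/2}m_i^{1/3}$. So for every set $V$ contained in the rows of $\Omega(R)$,
\begin{equation}\label{eq:outer}
L(0,p)+\mu(p,q)+L(q,\nn)\ge T(X\setminus V)-2R^{1/2}m_i^{1/3}.
\end{equation}
Let $O(R,V)$ be the event that each of $X$ and $X'$ admits such points $p,q$ satisfying \eqref{eq:outer}. This event is independent of the dynamics inside $V$. We have shown that
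\begin{equation}\label{eq:incl}
A_R:=N\cap N'\cap\cZ\cap\cZ'\cap\{R_*\le R\}\subset O(R,V).
\end{equation}

\begin{lemma}\label{lem:decouple}
Let $i\le I$ and $R=2^l\ge R_0$. For each tile of level $i$, let $E$ be an event of probability at most $\pi_E$ that is determined by the dynamics in $\Omega(R)$. Then
\[
m_i^{2/3}\sum_{\text{tiles}}\Pr(A_R\cap E)\le2R^3\pi_E\,u_{i+l}.
\]
\end{lemma}

\begin{proof}
The bound is trivial if $i+l>I$. Otherwise $R\le K^{1/6}\le R_1$. Take $V=U(R)$. By \eqref{eq:incl} and independence, $\Pr(A_R\cap E)\le\pi_E\Pr(O(R,V))$.

Condition on the outside of $V$ and assume $O(R,V)$. By \eqref{eq:G}, with probability at least $1/2$ each environment has a path in $V$ from its $p$ to its $q$ of weight at least $\mu(p,q)-R^{1/2}m_i^{1/3}$. There is then a path from $0$ to $\nn$ through $V$ of weight at least
\[
T(X\setminus V)-3R^{1/2}m_i^{1/3}\ge T(X\setminus V)-m_{i+l}^{1/3}.
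\]
Either $T=T(X\setminus V)$ or a geodesic meets $V$. The set $V$ lies in the box $\Omega(1)$ of the ancestor tile of level $i+l$. So in both cases $N$ holds for that ancestor, and likewise $N'$.

Lowering the noise from $t_i$ to $t_{i+l}$ can only increase $\Pr(N\cap N')$. Each ancestor has $32^l$ descendants, and $32^lm_i^{2/3}=R^3m_{i+l}^{2/3}$.
\end{proof}

If $R_*=2^l>R_0$, then $G(2^{l-1})$ fails for $X$ or $X'$. This is an event determined in $\Omega(2^{l+1})$, of probability at most $C\exp(-2^{c(l-1)})$. Apply Lemma~\ref{lem:decouple} with $R=2^{l+1}$ and sum over $l$ and $i$. The events $\cZ^c$ and $\cZ'^c$ contribute at most $C\mathsf e$. We get
\begin{equation}\label{eq:irreg}
\sum_{i\le I}\Theta^{-i}m_i^{2/3}\sum_{\text{tiles}}\E\big[R_*;\,N\cap N'\cap\{R_*>R\}\big]\le\epsilon(R)\,\cU+C\mathsf e\qquad(R\ge R_0),
\end{equation}
where $\epsilon(R)$ depends only on $R$ and tends to zero as $R\to\infty$.

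\subsection{The reverse Poincar\'e inequality}

\begin{lemma}\label{lem:three}
Let $\eta>0$. If $j_0$ and $m_*$ are large enough, then
\[
\textup{(i) }\ \Gamma_{t_0}(T)\le C(\cU+\mathsf e),\qquad
\textup{(ii) }\ \cU\le C(\cH+\mathsf e),\qquad
\textup{(iii) }\ \cH\le\eta\,\cU+C_\eta(\cQ+\mathsf e).
\]
The constants in \textup{(i)} and \textup{(ii)} do not depend on $\eta$.
\end{lemma}

\begin{proof}
(i) Let $\psi$ be truncation to $[2n-Kn^{1/3},2n+Kn^{1/3}]$. By \eqref{eq:exp}, $\|T-\psi(T)\|_2^2\le C\mathsf e$. So it suffices to bound $\Gamma_{t_0}(\psi(T))$.

Let $T^*$ be the maximum of $\mu(0,p)+L_\Lambda(p,q)+\mu(q,\nn)$ over $p,q$ as in the definition of $\cZ$. It depends only on $X\cap\Lambda$. On $\cZ$ it is within $2n^{1/3}K^{-1/200}$ of $T$. Hence $\|\psi(T)-\psi(T^*)\|_2^2\le C\mathsf e$.

For a tile $B$ of level $0$ put $W=\psi(T)-\psi(T(X\setminus B))\ge0$. If $S$ meets $B$, the kernels of $\psi(T)$ and $W$ agree at $S$. If $S$ meets $\Lambda^c$, the kernels of $\psi(T)$ and $\psi(T)-\psi(T^*)$ agree at $S$. So \eqref{eq:fock} gives
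\[
\Gamma_{t_0}(\psi(T))\le C\mathsf e+\sum_{\text{tiles}}\E[WW'].
\]
We have $W=0$ off $N$, and $W\le2Kn^{1/3}$ always. So the events $\cZ^c$, $\cZ'^c$ and $\{R_*>R_1\}$ contribute at most $C\mathsf e$.

Outside these events, and on $H$, a geodesic crosses $\Omega(R_*)$ from some $p$ to some $q$. Let $a$ be the right end of the central row of $\Omega(R_*)$. Reroute the geodesic through $a$, using the paths from $p$ to $a$ and from $a$ to $q$ supplied by $G(R_*)$. The new path avoids $B$ and loses at most $CR_*^{1/2}m_0^{1/3}$. Since $W=0$ off $H$, we get $WW'\le CR_*m_0^{2/3}$. Now apply \eqref{eq:irreg} with $R=R_0$.

(ii) Fix a power of two $R$ with $\epsilon(R)\le1/2$. Let $p,q$ lie on the bottom and top of $\Omega(R)$. The Tracy--Widom law has unbounded support. So there is $c_2=c_2(R)>0$ such that, for large $m_*$,
\[
\Pr\big(L(p,q)>\mu(p,q)+2R^{1/2}m_i^{1/3}\big)\ge2c_2 .
\]
Let $V$ be the box with the rows and center of $\Omega(R)$ and with half-width $zm_i^{2/3}$. By Lemma~\ref{lem:box}(b), if $z=z(R)$ is large then the same event for $L_V$ has probability at least $c_2$.

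Condition on the outside of $V$ and assume $O(R,V)$. The corresponding events for $X$ and $X'$ are increasing in the independent Poisson processes $X\cap X'$, $X\setminus X'$ and $X'\setminus X$. By the Harris inequality both occur with probability at least $c_2^2$. Then $T>T(X\setminus V)$ by \eqref{eq:outer}, so every geodesic meets $V$. The same holds for $X'$.

For some $l=l(R)$, the set $V$ lies in the box $\Omega(1)$ of the ancestor of level $i+l$. As in Lemma~\ref{lem:decouple}, we obtain
\[
m_i^{2/3}\sum_{\text{tiles}}\Pr(A_R)\le c_2^{-2}8^lh_{i+l}.
\]
Together with \eqref{eq:irreg}, this gives $\cU\le\frac12\cU+C(\cH+\mathsf e)$.

(iii) Let $R$ be a large power of two, and put $Y=X^{t_i/2}$. Given $Y$, the processes $X$ and $X'$ are independent and identically distributed. Let $E$ be the event that the conclusion of Proposition~\ref{prop:stab} fails for $(X,Y)$. It is determined in $\Omega(2R)$. Let $M$ be the intersection of $E^c$ with the events $\cZ,G(R),G(2R),\dots,G(R_1)$ for $X$. Put $a=\Pr(H\cap M\mid Y)$. Then
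\begin{equation}\label{eq:split}
\Pr(H\cap H')=\E\big[\Pr(H\mid Y)^2\big]\le2\E a^2+2\Pr(H\cap H'\cap M^c).
\end{equation}
On $\cZ\cap\cZ'$, the last event implies $R_*>R$ or $A_{2R}\cap E$. By \eqref{eq:irreg} and Lemma~\ref{lem:decouple}, it contributes to $\cH$ at most
\[
\big(2\epsilon(R)+CR^{33}e^{-R^c}\big)\cU+C\mathsf e .
\]
Fix $R$ so that the coefficient of $\cU$ is at most $\eta$.

On $H\cap M$, a geodesic from $0$ to $\nn$ crosses $\Omega(R)$ from some $p$ to some $q$ without leaving it. Thus $L_U(p,q)=L(p,q)$, and $D_vT=1$ for almost every $v$ in the set in \eqref{eq:stab}. Since $F$ is determined by $Y$,
\[
\int_F\E[D_vT\mid Y]\,dv\ge c_Rm_i\,a .
\]
By the Cauchy--Schwarz inequality,
\[
\int_U\E[D_vT\mid Y]^2dv\ge c_R^2C_R^{-1}m_i\,a^2 .
\]
Take expectations and sum over tiles. Each point lies in a number of the sets $U$ that is bounded in terms of $R$. Also $\int\E\big[\E[D_vT\mid Y]^2\big]dv=Q(t_i)$. So $m_i^{2/3}\sum\E a^2\le C_\eta t_iQ(t_i)$. Together with \eqref{eq:split}, this proves (iii).
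\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dec}]
Taking $\eta$ small in Lemma~\ref{lem:three} gives $\Gamma_{t_0}(T)\le C(\cQ+\mathsf e)$. Since $Q$ is nonincreasing, $tQ(t)\le C(\Gamma_{t/2}(T)-\Gamma_t(T))$ for $t\le1$.

Let $a_j=n^{-2/3}\Gamma_{2^jn^{-1/3}}(T)$. This sequence is bounded and nonincreasing. We may assume $n$ is large. Let $j_1$ be the largest $j$ with $n8^{-j}\ge m_*$. For $j_0\le j\le j_1$ we have shown that
\[
a_j\le C\sum_{i\le j/2}\Theta^{-i}(a_{j-i-1}-a_{j-i})+C8^{-j/100}.
\]
Multiply by $e^{\beta j}$, where $0<\beta\le1/100$, and sum by parts:
\[
\sum_{j=0}^{j_1}e^{\beta j}a_j\le C+C\sum_{j=1}^{j_1}e^{\beta j}(a_{j-1}-a_j)\le C+C(e^\beta-1)\sum_{j=0}^{j_1}e^{\beta j}a_j .
\]
The constants do not depend on $\beta$. For small $\beta$ we conclude that $a_j\le Ce^{-\beta j}$ for $j\le j_1$. This proves the claim for $t\le t_*=2^{j_1}n^{-1/3}$, and $t_*$ is of order one. For larger $t$ use $\Gamma_t\le e^{-(t-t_*)}\Gamma_{t_*}$, which follows from \eqref{eq:fock}.
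\end{proof}

\section{Proofs of the tail estimates}\label{sec:tail}

We cut the square into $n^\eta$ independent strips. A bounded number of strips has a negligible effect on $T$, and each further strip gains a power of $n$.

Let $\eta$ be small compared with $\delta$. Divide the square into $K=\lceil n^\eta\rceil$ horizontal strips of height $m=n/K$. On each dividing row take a mesh of spacing $n^{2/3-50\eta}$ in $\{|\xi|\le n^{2/3+\eta}\}$. On the first and last rows take only $0$ and $\nn$. Each strip is crossed by at most $n^{103\eta}$ pairs $a=(p,q)$ of mesh points. Let $W_a$ be $L(p,q)$ truncated to the interval of radius $n^{1/3-\eta/5}$ around $\mu(p,q)$. With $\sigma=n^{1/3-2\eta}$ put
\[
\tilde T=\sigma\log\sum_{(p_0,\dots,p_K)}\exp\Big(\sigma^{-1}\sum_{j=1}^KW_{(p_{j-1},p_j)}\Big),
\]
where the outer sum runs over all sequences with one mesh point in each of these rows.

By \eqref{eq:exp}, w.o.p.\ no truncation takes place. By Lemma~\ref{lem:box}(b), w.o.p.\ a geodesic stays in the range of the mesh. Move its crossing points to the mesh, and apply Lemma~\ref{lem:incr} with $(m,2\eta)$ in place of $(n,\eta)$. The linear terms cancel, and the total cost is at most $CKn^{1/3-5\eta}$. Replacing the maximum by the logarithm of the sum costs at most $CK\sigma\log n$. So $|\tilde T-T|\le n^{1/3}$ w.o.p.

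Note also that changing the variables $W_a$ of one strip, within their ranges, changes $\tilde T$ by at most $2n^{1/3-\eta/5}$.

\begin{proof}[Proof of Proposition~\ref{prop:cortail}]
Let $\theta=1+\varepsilon$. Define $W_a(\theta)$ and $\tilde T(\theta)$ from $X_\theta$, centering the truncation at $\sqrt\theta\,\mu(a)$. By scaling, $|\tilde T(\theta)-T(\theta)|\le n^{1/3}$ w.o.p. Let
\[
e_j=\max_{a\text{ in strip }j}\big|W_a(\theta)-W_a(1)-(\sqrt\theta-1)\mu(a)\big|.
\]
These variables are independent and at most $2n^{1/3-\eta/5}$. By Proposition~\ref{prop:cor} and Chebyshev's inequality,
\[
\Pr(e_j>\sigma)\le Cn^{107\eta-\delta/3}\le n^{-\delta/5}/K .
\]
For fixed $p$, the probability that $p$ or more of the $e_j$ exceed $\sigma$ is thus at most $n^{-p\delta/5}$. Outside this event $\sum_je_j=o(n^{1/3})$.

Along every sequence of mesh points $\sum\mu(a)=2n-O(n^{1/3+4\eta})$. Hence $\tilde T(\theta)-\tilde T(1)=2n(\sqrt\theta-1)+o(n^{1/3})$ outside the same event. Since $p$ is arbitrary, the claim follows.
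\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dectail}]
Let $\Sigma_j$ be the sum of the $W_a$ in strip $j$. Since $0\le D_vW_a\le D_vL(a)$, \eqref{eq:mehler} gives $\Gamma_t(W_a)\le\Gamma_t(L(a))$. The functional $\Gamma_t^{1/2}$ is a seminorm. So by Proposition~\ref{prop:dec}, for small $\eta$,
\begin{equation}\label{eq:small}
K\sigma^{-2}\Gamma_t(\Sigma_j)\le Cn^{211\eta}(tm^{1/3})^{-c_0}\le n^{-c_0\delta/2}.
\end{equation}

We need a tensorized form of Newman's covariance inequality \cite{Ne}. Let $J$ be a set of strips, and let $G$ be a smooth function of the $W_a$. Suppose that all its partial derivatives in one variable from each strip of $J$ are bounded by $B$. We claim that
\begin{equation}\label{eq:newman}
\int_{S\text{ meets every strip of }J}e^{-t|S|}\hat G(S)^2dS\le B^2\prod_{j\in J}\Gamma_t(\Sigma_j).
\end{equation}
Indeed, if $v_j$ lies in strip $j$ and $D_{\mathbf v}=\prod_{j\in J}D_{v_j}$, then $|D_{\mathbf v}G|\le B\prod_jD_{v_j}\Sigma_j$. In each strip of $J$ use the identity $e^{-tk}\mathbf 1_{k\ge1}=\int_t^\infty ke^{-rk}dr$. As in \eqref{eq:mehler}, the left side of \eqref{eq:newman} becomes
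\[
\int_{[t,\infty)^J}e^{-\sum r_j}\int\E\big[D_{\mathbf v}G(X)\,D_{\mathbf v}G(X^{\mathbf r})\big]\,d\mathbf v\,d\mathbf r .
\]
Here $X^{\mathbf r}$ has been run for time $r_j$ in strip $j\in J$ and for time $t$ elsewhere. Insert the bound on $D_{\mathbf v}G$. The result factorizes over the strips, and \eqref{eq:mehler} identifies the factors. This proves \eqref{eq:newman}.

Fix $p$. A derivative of $\tilde T$ of order $k\le p$ is $\sigma^{1-k}$ times a joint cumulant of indicator variables. So the derivatives of $F$ of order $k$ are at most $C_p\sigma^{-k}$. They vanish unless $\pm(\tilde T-2n)>xn^{1/3}$.

Classify the sets $S$ in \eqref{eq:fock} by the strips they meet. Suppose $S$ meets exactly the strips of $J$, with $1\le|J|<p$. Then $\hat F(S)=\hat G(S)$, where $G$ is the conditional expectation of $F$ given these strips. Changing them moves $\tilde T$ by $o(n^{1/3})$. So \eqref{eq:newman} applies with $B=C_p\sigma^{-|J|}P$, where
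\[
P=\Pr\big(\pm(\tilde T-2n)\ge(x-1)n^{1/3}\big).
\]
For the sets that meet at least $p$ strips, apply \eqref{eq:newman} to $G=F$ and to each $J$ of size $p$. Summing over $J$ and using \eqref{eq:small}, we get
\[
\Gamma_t(F)\le C_p\big(n^{-c_0\delta/2}P^2+n^{-pc_0\delta/2}\big).
\]
Take $p$ large and recall that $|\tilde T-T|\le n^{1/3}$ w.o.p.
\end{proof}

\end{document}
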